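# A short proof of Xu's classification of simple Novikov algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu classified the infinite-dimensional simple Novikov algebras of characteristic 0 that contain an element $e$ with $L_e$ locally finite and $R_e$ scalar, assuming $L_e$ surjective when $R_e=0$. We give a self-contained proof of under two pages, using only linear algebra and the Leibniz rule. The same method gives a short proof of his classification of irreducible modules. We also show that local finiteness of $L_e$ forces $R_e$ to be scalar, so the classification holds whenever some nonzero element has locally finite left multiplication.

## 1. Introduction

Throughout, $F$ is an algebraically closed field of characteristic 0, and $\mathbb N=\{0,1,2,\dots\}$. A *Novikov algebra* is an $F$-space $N$ with a bilinear product satisfying

$$(u\circ v)\circ w=(u\circ w)\circ v,$$

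$$(u\circ v)\circ w-u\circ(v\circ w)=(v\circ u)\circ w-v\circ(u\circ w).$$

It is *simple* if $N\circ N\ne0$ and its only two-sided ideals are $0$ and $N$. Write $L_uv=u\circ v=R_vu$.

An operator is *locally finite* if every vector lies in a finite-dimensional stable subspace. The space is then the direct sum of the generalized eigenspaces, and every nonzero stable subspace contains an eigenvector. An injective locally finite operator is surjective.

Let $C$ be a nonzero unital commutative associative algebra with a derivation $\partial$. It is *$\partial$-simple* if its only $\partial$-stable ideals are $0$ and $C$. For $\xi\in C$, let $\operatorname{Nov}(C,\partial,\xi)$ be the Novikov algebra on $C$ with product

$$u\circ v=u(\partial v+\xi v).$$

Xu's models depend on a field $K\supseteq F$, a subgroup $\Delta$ of $(F,+)$, a set $J\in\{\{0\},\mathbb N\}$, and a symmetric map $f:\Delta\times\Delta\to K^\times$ satisfying the cocycle identity $f(\alpha,\beta)f(\alpha+\beta,\gamma)=f(\alpha,\beta+\gamma)f(\beta,\gamma)$. The algebra $C=\mathcal A(\Delta,f,J)$ has a $K$-basis $u_{\alpha,j}$, where $\alpha\in\Delta$ and $j\in J$. Its product and its $K$-linear derivation are

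$$u_{\alpha,i}u_{\beta,j}=f(\alpha,\beta)u_{\alpha+\beta,i+j},\qquad \partial u_{\alpha,j}=\alpha u_{\alpha,j}+ju_{\alpha,j-1}.\tag{1}$$

We call $(C,\partial)$ a *standard pair*.

**Theorem A.** *Let $N$ be a simple Novikov algebra containing an element $e\ne0$ such that $L_e$ is locally finite and $R_e=b\cdot\mathrm{id}$ with $b\in F$. Then $N\cong\operatorname{Nov}(C,\partial,\xi)$ for a standard pair $(C,\partial)$ and some $\xi\in F$.*

This contains Xu's main theorem [X, Theorem 3.4]. Xu also assumes that $N$ is infinite-dimensional and that $L_e$ is surjective if $b=0$. His hypotheses imply $e\neq0$.

### Previous work

Zel'manov [Z] showed that a finite-dimensional simple Novikov algebra over $F$ is one-dimensional. Osborn [O1] studied the infinite-dimensional case in which $e\circ e\in Fe$ and $L_e$ is locally finite. Xu reported errors in that classification and proved his theorem under the stronger hypotheses above.

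I know of no proof of Xu's theorem other than his own, and the recent paper [Pa] still cites [X] for it. His proof occupies a section with 138 numbered formulas and has three cases. It defines a commutative product on $e\circ N$ and treats the missing part of $N$ by computations with individual eigenspaces. It also invokes a lemma of Zel'manov and a classification theorem of Su, Xu and Zhang [SXZ].

In finite dimension and positive characteristic, Zhelyabin and Zakharov [ZZ] identified a simple Novikov algebra with its algebra of right multiplications, equipped with a product of the form $\operatorname{Nov}(C,\partial,\xi)$. Such realizations were extended to arbitrary fields of positive characteristic in [PZ], and obtained under finiteness conditions in [PZZ]. Kolesnikov and Liu [KL] use right multiplications for finite Novikov conformal algebras.

We also work with the right multiplication algebra $A$, and that idea is not new. Lemma 2 is the identification made in [ZZ]. The ideals in (4) and the use of the nilradical have conformal counterparts in [KL]. Lemma 3 is the one-derivation case of [SXZ]. All of these are proved below, and no result about Novikov algebras or differentially simple algebras is assumed.

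### What is new

1. **A short proof of Theorem A** (Section 2). If $N=Ae$, the theorem follows at once from the lemmas. The new step handles $N\ne Ae$. In that case any nonzero $z\in\ker L_e$ satisfies $N=Az$, and $L_e$ becomes an Euler operator $t\partial$, which forces $\partial$ to be locally nilpotent. This replaces all of Xu's eigenspace computations. No associative product has to be constructed or extended, since ours is composition of operators.

2. **A short proof of Xu's module theorem** [X, Theorem 4.3] (Section 3). It needs no case distinction on eigenvalues and also covers non-scalar $\xi$.

3. **Removal of the hypothesis on $R_e$** (Section 4). We show that it follows from local finiteness of $L_e$.

Section 2 is independent of the later sections.

## 2. Proof of Theorem A

For a Novikov algebra $N$, let $A\subseteq\operatorname{End}_F(N)$ be the algebra generated by the identity and all $R_v$. It is commutative by the first axiom.

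**Lemma 1.** *For all $a\in A$ and $u\in N$,*

$$L_{au}=aL_u,\qquad [L_u,a]=R_{au}-aR_u.\tag{2}$$

*In particular, $\delta_u(a):=[L_u,a]$ defines a derivation $\delta_u$ of $A$.*

*Proof.* For $a=R_w$ these are the two axioms. They are linear in $a$ and trivial for $a=1$. Suppose they hold for $a$ and for $c$, for all $u$. Then $L_{acu}=acL_u$, and

$$\begin{aligned}R_{acu}-acR_u&=(R_{a(cu)}-aR_{cu})+a(R_{cu}-cR_u)\\&=[cL_u,a]+a[L_u,c]=c[L_u,a]+a[L_u,c].\end{aligned}$$

This equals $[L_u,ac]$, because $[L_u,a]$ lies in $A$ and so commutes with $c$. ∎

The definition of $\delta_u$ says that

$$u\circ(av)=\delta_u(a)v+a(u\circ v).\tag{3}$$

The ideals of $N$ are the $A$-submodules stable under all $L_u$. So (3) gives two kinds of ideals of $N$:

$$Az\ \text{ if }R_z=0;\qquad IN\ \text{ if }I\text{ is an ideal of }A\text{ stable under all }\delta_u.\tag{4}$$

**Lemma 2.** *If $N$ is simple and $N=Ag$, then $a\mapsto ag$ is an isomorphism $\operatorname{Nov}(A,\delta_g,R_g)\to N$, and $A$ is $\delta_g$-simple.*

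*Proof.* If $ag=0$, then $aN=Aag=0$, so $a=0$. Thus the map is bijective. By (2) and (3),

$$(ag)\circ(cg)=a\bigl(g\circ(cg)\bigr)=a\bigl(\delta_g(c)+R_gc\bigr)g.$$

Finally, a $\delta_g$-stable ideal of $A$ is an ideal of $\operatorname{Nov}(A,\delta_g,R_g)$, so it is $0$ or $A$. ∎

**Lemma 3.** *If $C$ is $\partial$-simple and $\partial$ is locally finite, then $(C,\partial)$ is a standard pair.*

*Proof.* An eigenvector of $\partial$ generates a nonzero stable ideal, so it is a unit. Its inverse has the opposite eigenvalue, and eigenvalues add under multiplication. Hence $K=\ker\partial$ is a field and the eigenvalues form a subgroup $\Delta$ of $F$.

Choose an eigenvector $x_\alpha$ for each $\alpha\in\Delta$. Then $f(\alpha,\beta)=x_\alpha x_\beta x_{\alpha+\beta}^{-1}$ lies in $K^\times$ and is a symmetric cocycle. Put $C_0=\bigcup_n\ker\partial^n$. Since $(\partial-\alpha)(x_\alpha c)=x_\alpha\partial c$, the generalized eigenspace decomposition is $C=\bigoplus_\alpha x_\alpha C_0$.

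If $C_0=K$, take $J=\{0\}$ and $u_{\alpha,0}=x_\alpha$. Otherwise some $s$ has $0\ne\partial s\in K$, and $\tau=s/\partial s$ satisfies $\partial\tau=1$. The elements $1,\tau,\dots,\tau^{n-1}$ lie in $\ker\partial^n$, and they are $K$-independent because $\partial^j\tau^j=j!$. Also $\dim_K\ker\partial^n\le n\dim_K\ker\partial=n$. So the powers of $\tau$ form a $K$-basis of $C_0$. Take $J=\mathbb N$ and $u_{\alpha,j}=x_\alpha\tau^j$. In both cases (1) holds. ∎

**Proof of Theorem A.** If $Ae=N$, Lemma 2 identifies $N$ with $\operatorname{Nov}(A,\delta_e,b)$ and $L_e$ with $\delta_e+b$. Thus $\delta_e$ is locally finite, and Lemma 3 finishes the proof.

Suppose $Ae\ne N$. Then $b\ne0$ by (4), and we rescale $e$ so that $R_e=1$. Since $L_ev=R_ve\in Ae$, the operator $L_e$ is not surjective, and hence not injective. Choose $z\ne0$ with $e\circ z=0$.

*Step 1: $R_z=0$.* Put $r=R_z$, so that $re=0$. By (2), $rL_e=0$ and $[L_e,r]=-r$. Hence $r=-L_er$, and $r^2=-rL_er=0$. It remains to show that the nilradical $P$ of $A$ is zero.

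The ideal $P$ is stable under every derivation $\delta$ of $A$. Indeed, if $a^n=0$, then $0=\delta^n(a^n)\in n!\,\delta(a)^n+aA$, so $\delta(a)$ is nilpotent. Thus $PN$ is an ideal of $N$ by (4). If $PN=N$, write $e=\sum a_iu_i$ with $a_i\in P$. Then (2) gives

$$1=R_e=\sum_i\bigl(a_iR_{u_i}+\delta_{u_i}(a_i)\bigr)\in P,$$

which is impossible. So $PN=0$, that is, $P=0$.

*Step 2: replace $e$ by $z$.* By Step 1 and (4), $N=Az$. Put $\partial=\delta_z$. By Lemma 2, $N\cong\operatorname{Nov}(A,\partial,0)$ and $A$ is $\partial$-simple. By Lemma 3 it suffices to show that $\partial$ is locally nilpotent.

Write $e=tz$ with $t\in A$. Then $\partial t=R_e-tR_z=1$ by (2). The operator $L_e$ corresponds to $t\partial$, which is therefore locally finite. Since $Ae\ne N$, the element $t$ is not a unit. So the $\partial$-stable ideal $\bigcap_nt^nA$ is proper, and hence zero.

Let $t\partial a=\alpha a$ with $a\ne0$, and write $a=t^nc$ with $n\in\mathbb N$ maximal. Then $(\alpha-n)a=t^{n+1}\partial c$, which forces $\alpha=n$. Thus all eigenvalues of $t\partial$ lie in $\mathbb N$. Since $(t\partial)\partial=\partial(t\partial-1)$, the operator $\partial$ maps the generalized $n$-eigenspace of $t\partial$ into the generalized $(n-1)$-eigenspace. Hence $\partial$ is locally nilpotent. ∎

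The case $Ae\neq N$ does occur: take $N=\operatorname{Nov}(F[t],d/dt,0)$ and $e=t$.

## 3. Irreducible modules

An *$N$-module* is a space $M$ with left and right actions of $N$ that make $N\oplus M$ a Novikov algebra with $M\circ M=0$. It is *irreducible* if it has no nonzero proper submodule and the two actions are not both zero. The last condition excludes the one-dimensional trivial module, as does the proof in [X].

Let $(C,\partial)$ be a standard pair with $K=F$, $f=1$ and $(\Delta,J)\ne(\{0\},\{0\})$. Write $u_{\alpha,j}=x^\alpha\tau^j$ and $\mathbf 1=u_{0,0}$. The eigenvectors of $\partial$ are scalar multiples of the units $x^\alpha$, so $C$ is $\partial$-simple.

Fix $\xi\in C$ and let $N=\operatorname{Nov}(C,\partial,\xi)$. For $\lambda\in F$, Xu's module $M(\lambda)$ is the free $C$-module on a symbol $x^\lambda$, with

$$\partial(cx^\lambda)=(\partial c+\lambda c)x^\lambda,\qquad u\circ m=u(\partial+\xi)m,\qquad m\circ u=(\partial u+\xi u)m.$$

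**Theorem B.** *Each $M(\lambda)$ is irreducible. An irreducible $N$-module $M$ is isomorphic to some $M(\lambda)$ if and only if the operator $\nabla m=\mathbf 1\circ m-m\circ\mathbf 1$ has an eigenvector. This holds in particular if $\xi\in F$ and $L_{\mathbf 1}$ is locally finite on $M$.*

The last assertion is [X, Theorem 4.3]. The criterion answers the question, raised just before that theorem, of which irreducible modules the $M(\lambda)$ account for when $\xi$ is arbitrary. Step 2 below is Osborn's argument [O2], reproduced in [X, Lemma 4.1]. Liu, Pei and Xia [LPX] use the same overall strategy for finite-dimensional algebras in characteristic $p$.

*Proof.* Let $M$ be any $N$-module, and apply Lemma 1 to $N\oplus M$. Let $B$ be the unital algebra of operators on $N\oplus M$ generated by the $R_v$ with $v\in N$. Each $a\in B$ acts on $N$ as multiplication by an element $\bar a\in C$, with $\overline{R_v}=\partial v+\xi v$. For $u\in N$, formula (2) gives $\delta_u(a)\in B$, and restriction to $N$ gives

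$$\overline{\delta_u(a)}=u\,\partial\bar a.\tag{5}$$

*Step 1: $\bar B=C$.* By (5), $\bar B$ is $\partial$-stable and contains the $\partial$-stable ideal $C\,\partial(\bar B)$. It suffices to show that this ideal is nonzero. Otherwise $\partial(\partial v+\xi v)=0$ for all $v$. Taking $v=\mathbf 1$ gives $\xi\in F$. The equation then fails for $v=x^\alpha$ with $\alpha\notin\{0,-\xi\}$, and for $v=\tau^2$. At least one such element lies in $C$.

It follows that a submodule of $M(\lambda)$ is stable under $C$ and under $\nabla=\partial$. It therefore has the form $Ix^\lambda$ with $I$ a $\partial$-stable ideal. Hence $M(\lambda)$ is irreducible, and $x^\lambda$ is an eigenvector of $\nabla$.

From now on let $M$ be irreducible.

*Step 2: $M$ is a $C$-module.* By the first axiom, $N\circ M$ is a submodule. If it were zero, the second axiom would give $m\circ(u\circ v)=(m\circ u)\circ v$, which is symmetric in $u$ and $v$. So every commutator $u\circ v-v\circ u=u\partial v-v\partial u$ would act as zero on the right. But the commutators span $C$. If $J=\mathbb N$, take $u=\mathbf 1$ and note that $\partial$ is onto. If $J=\{0\}$, take the pairs $(\mathbf 1,x^\alpha)$ and $(x^{-\alpha},x^\alpha)$ with $\alpha\ne0$. Both actions would then vanish, a contradiction.

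Hence $M=N\circ M$. If $\bar a=0$, then $a(u\circ m)=(au)\circ m=0$, so $aM=0$. Thus the action of $B$ on $M$ factors through $\bar B=C$.

*Step 3: the isomorphism.* Given $u\in C$, choose $a\in B$ with $\bar a=u$. Then $L_u=L_{a\mathbf 1}=aL_{\mathbf 1}$, and on $M$ we have $\nabla=L_{\mathbf 1}-\xi$. Together with (5), this gives

$$u\circ m=u(\nabla+\xi)m,\qquad m\circ u=(\partial u+\xi u)m,\qquad \nabla(um)=(\partial u)m+u\nabla m.$$

If $\nabla w=\lambda w$ with $w\ne0$, these formulas show that $cx^\lambda\mapsto cw$ is an $N$-module homomorphism $M(\lambda)\to M$. It is nonzero and both modules are irreducible, so it is an isomorphism.

Finally, if $\xi\in F$ and $L_{\mathbf 1}$ is locally finite on $M$, then $\nabla=L_{\mathbf 1}-\xi$ has an eigenvector. ∎

## 4. The hypothesis on $R_e$ is automatic

**Theorem C.** *If $N$ is a simple Novikov algebra and $L_e$ is locally finite, then $R_e$ is scalar. Consequently, a simple Novikov algebra has a nonzero element with locally finite left multiplication if and only if it is isomorphic to $\operatorname{Nov}(C,\partial,\xi)$ for a standard pair $(C,\partial)$ and some $\xi\in F$.*

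In particular, Xu's list is also complete under Osborn's original hypotheses.

We use the notation of Section 2. The next lemma is modelled on Posner's theorem that a commutative differentially simple ring of characteristic 0 is a domain [Po]. The ideal in the second half of its proof comes from Zel'manov [Z].

**Lemma 4.** *If $N$ is simple, then every nonzero $a\in A$ is injective on $N$. In particular, $A$ is a domain.*

*Proof.* We first show that the nilradical $P$ is zero, now without a scalar $R_e$. As in Section 2, $P$ is stable under derivations and $PN$ is an ideal. Suppose $PN=N$, and fix $v\ne0$.

The vectors $aWv$, with $a\in A$ and $W$ a possibly empty product of left multiplications, span a nonzero ideal by (3). So they span $N$. Since $v\in PN$, we get

$$v=Tv,\qquad T=\sum_{i=1}^m a_iW_i,\quad a_i\in P.$$

Choose $k\ge1$ and a finite set $U\subset N$ such that each $W_i$ is a product of at most $k$ operators $L_u$ with $u\in U$. Let $Q$ be the ideal of $A$ generated by all $\delta_{u_1}\cdots\delta_{u_j}(a_i)$ with $0\le j\le2k$ and $u_1,\dots,u_j\in U$. These are finitely many nilpotent elements, so $Q^n=0$ for some $n\geq1$.

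Expand $T^{2n}$ and move every $L_u$ to the right using $L_ua=aL_u+\delta_u(a)$. Each resulting term has the form $c_1\cdots c_{2n}W$, where each $c_l$ is an iterated derivative of some $a_i$, and at most $2nk$ derivations are applied in total. At least $n$ of the $c_l$ therefore carry at most $2k$ derivations, and so lie in $Q$. Hence $T^{2n}=0$, contradicting $Tv=v$. Thus $P=0$.

Now suppose $a\in A$ kills a nonzero vector. The $A$-submodule $\bigcup_n\ker a^n$ is an ideal, since $a^nw=0$ implies

$$a^{n+1}L_uw=L_ua^{n+1}w-(n+1)\delta_u(a)a^nw=0.$$

So it equals $N$. Given $w\in N$, choose $n\geq1$ such that $r=a^n$ kills $w$. By (2), $rL_w=0$ and $L_wr=-rR_w$, so $r^2R_w=0$. Thus $aR_w$ is nilpotent, and hence zero. Since $N=N\circ N=\sum_wR_wN$, we conclude that $a=0$. ∎

The next lemma is a standard degree argument.

**Lemma 5.** *Let $\delta$ be a locally finite derivation of a unital commutative domain $A$ over $F$. If $\delta c=gc$ with $c,g\in A$ and $c\ne0$, then $g\in F$.*

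*Proof.* Let $A=\bigoplus_\alpha A_\alpha$ be the generalized eigenspace decomposition. For $0\ne y\in A_\alpha$, let $h(y)$ be the largest $n$ with $(\delta-\alpha)^ny\ne0$. The Leibniz formula

$$(\delta-\alpha-\beta)^n(yy')=\sum_i\binom ni(\delta-\alpha)^i(y)\,(\delta-\beta)^{n-i}(y')$$

shows that $A_\alpha A_\beta\subseteq A_{\alpha+\beta}$, and that $h(yy')=h(y)+h(y')$ for nonzero homogeneous $y,y'$.

Give the torsion-free abelian group $(F,+)$ a total order compatible with addition. Since $\delta$ preserves each $A_\alpha$, comparing the highest and the lowest components in $\delta c=gc$ gives $g\in A_0$. A nonzero component $c_\alpha$ of $c$ then satisfies

$$(\delta-\alpha)c_\alpha=(g-\alpha)c_\alpha.$$

The left side is zero or has $h$-value less than $h(c_\alpha)$. If $g\ne\alpha$, the right side is nonzero and has $h$-value at least $h(c_\alpha)$. So $g=\alpha$. ∎

**Proof of Theorem C.** We may assume $e\ne0$. If $L_e=0$, then $R_ee=0$, so $R_e=0$ by Lemma 4.

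Otherwise $L_eN$ is a nonzero $L_e$-stable subspace of $Ae$. It contains an eigenvector $w=ce$, say $L_ew=\lambda w$. By (3),

$$L_e(aw)=\bigl(\delta_e(a)+\lambda a\bigr)w\qquad(a\in A).$$

The map $a\mapsto aw$ is injective by Lemma 4, so $\delta_e$ is locally finite. Again by (3),

$$\lambda ce=L_e(ce)=\bigl(\delta_e(c)+cR_e\bigr)e.$$

Lemma 4 gives $\delta_e(c)=(\lambda-R_e)c$, and Lemma 5 gives $R_e\in F$.

For the second assertion, one direction now follows from Theorem A. For the other, left multiplication by the identity element of $C$ is $\partial+\xi$, which is locally finite. ∎
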